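# Asymptotic gamma steady-state for the greedy server on a circle in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in heavy traffic the greedy server on a circle has the same steady-state limit as the polling server. The scaled queue length converges to a gamma distribution, the waiting customers arrange themselves in a linear profile, and the ratio of the two servers' mean waiting times tends to one. The results hold for every speed and every service time distribution with finite variance.

## 1 Introduction

Coffman and Gilbert (1987) compared two ways of serving customers who appear at random locations on a circle. The *polling server* circles in a fixed direction and serves whomever it meets. The *greedy server* goes to the nearest waiting customer. Their study raised two questions. Is the greedy server stable whenever the traffic intensity $\rho$ is below one, whatever its speed? And does it move and perform like the polling server under heavy load, as their simulations suggested?

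Rolla and Sidoravicius (2017) answered the first question thirty years later. In this paper we answer the second. Let $v$ be the speed, and let the service time have mean $1$ and second moment $m$. We prove that, as $\rho\uparrow1$, the steady-state queue length $N$ and waiting time $D$ of the greedy server satisfy

$$
(1-\rho)N\approx\Gamma,\qquad (1-\rho)D\approx 2U\Gamma,\qquad \mathbb E[D]\approx\frac{m+1/v}{2(1-\rho)}. \tag{1.1}
$$

Here $\Gamma$ is gamma distributed with shape $1+1/(vm)$ and scale $m/2$, and $U$ is an independent uniform variable on $(0,1)$. The precise statement is Theorem 3.1.

For the polling server, Fuhrmann and Cooper (1985) computed the mean waiting time exactly, and Kroese (1997) derived the gamma limit from a branching structure. The greedy server has no such structure. Its route depends on the whole configuration, and it can reverse direction at any step. Earlier work on it concerns light traffic (Kroese and Schmidt, 1996) and the stability of related models (Foss and Last, 1996; Leskelä and Unger, 2012). Rojas-Nandayapa, Foss and Kroese (2011) survey the open problems. We are not aware of an earlier heavy traffic limit for the greedy server, or of a proof that its mean queue length has order $1/(1-\rho)$.

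Our proof follows the strategy that Dai, Glynn and Xu (2023) used for generalized Jackson networks, building on Braverman, Dai and Miyazawa (2017). One writes the basic adjoint relationship (BAR) for an exponential test function, which links the steady-state transform to an unknown boundary transform. A separation of scales, supported by a uniform moment bound, then supplies a second relation between the two transforms. No process limit or interchange of limits is needed.

For the greedy server, the boundary is the set of times at which the server is not working. With $\varepsilon=1-\rho$, there are three time scales. The server settles on a direction in time $O(1)$, makes a lap in time of order $1/\varepsilon$, and sees its scaled workload change in time of order $1/\varepsilon^2$. The main difficulty is that the boundary has probability $\varepsilon$, so a rare spell of zigzagging could dominate it. Proposition 3.2 rules this out.

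We borrow two further ideas. Foss, Rolla and Sidoravicius (2015) and Rolla and Sidoravicius (2017) describe the system by the time since each location was last inspected, and show that the server commits to one direction with positive probability. Lemma 5.1 is a quantitative statement of this kind, proved here in full. The principle that travel adds a drift inversely proportional to the workload goes back to the work of Coffman, Puhalskii and Reiman (1998) on polling systems.

## 2 The greedy server on a circle

Functions on the circle $\mathbb R/\mathbb Z$ are identified with $1$-periodic functions on $\mathbb R$. Customers arrive according to a Poisson process with intensity $\lambda\,dy\,dt$. Service times are i.i.d. copies of $S\ge0$, independent of the arrivals, with $\mathbb E[S]=1$. Thus $\rho=\lambda$. We assume $\lambda<1$ and write $\varepsilon=1-\lambda$.

The system is empty at time $\sigma_0=0$. This time and the service completion times $\sigma_1<\sigma_2<\cdots$ are the *decision epochs*. At $\sigma_i$ the server makes a *search*. It selects the nearest waiting customer, travels the distance $r_i\le1/2$ at speed $v\in(0,\infty)$, and serves that customer. If nobody is waiting, the search is *void*, and the server idles until the next arrival and selects that customer. Arrivals during a trip do not change the selection. We do not treat the variant in which they do.

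Let $X(t)$ be the server's position, $N(t)$ the number of customers and $W(t)$ their total remaining service requirement. Let $V(t)$ indicate that the server is travelling, and $Y(t)$ that it is travelling or idle. The distance travelled during $[s,t]$ is $L(s,t)$.

**Ages.** A non-void search *inspects* the closed arc of radius $r_i$ around the server. A void search inspects the whole circle, continuously until the next arrival. The *age* $a(t,y)$ is the time since $y$ was last inspected. At a decision epoch it denotes the value just before the search. Put

$$
A(t)=\max_y a(t,y),\qquad \Lambda(t)=\int_0^1a(t,y)\,dy\le A(t).
$$

**History.** Let $\mathcal F_t$ record the searches before $t$, the server's motion, the arrival times of selected customers, and the service times of customers whose service has begun. The following facts underlie the two papers cited above.

**Lemma 2.1.**

(a) *Let $t$ be a stopping time. Given $\mathcal F_t$, the locations and arrival times of the customers present but not yet selected form a Poisson process of intensity $\lambda$ on $\{(y,s):t-a(t,y)<s\le t\}$. Unrecorded service times and future arrivals are independent of this process and keep their original laws.*

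(b) *If the server is at $x$ at a decision epoch $t$, and $x<y_1<y_2<y_3<x+1$, then $a(t,y_2)\ge\min\{a(t,y_1),a(t,y_3)\}$.*

*Proof.* Each search explores an increasing family of space-time sets until it meets a Poisson point. So (a) follows by induction from the strong Markov property of the Poisson process. Consecutive inspected arcs intersect, and the last one contains $x$. Hence the set inspected since any given time is empty or is a connected set containing $x$. This gives (b). ∎

## 3 Heavy traffic and the main result

We let $\varepsilon\downarrow0$ with $v$ and the law of $S$ fixed. The following assumption holds throughout.

**Assumption 3.1 (Moment).** $m=\mathbb E[S^2]<\infty$.

**Proposition 3.1 (Stability).** *For each $\lambda<1$, the void searches occur at the points of a renewal process with finite mean spacing.*

This is the stability property established by Rolla and Sidoravicius (2017). We rederive it in Section 5, because under Assumption 3.1 it follows from our estimates in a few lines.

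Up to a rotation the system is therefore regenerative, and it has a stationary version on the time axis $\mathbb R$. We use that version except in Section 5 and Appendix A. A symbol without a time argument denotes the stationary value at time $0$. Let $D$ be the stationary time from a customer's arrival to the start of its service.

**Theorem 3.1.** *Let $\Gamma$ be gamma distributed with shape $1+1/(vm)$ and scale $m/2$, and let $U$ be uniform on $(0,1)$ and independent of $\Gamma$. As $\varepsilon\downarrow0$,*

$$
(\varepsilon W,\varepsilon N)\Rightarrow(\Gamma,\Gamma),\qquad \varepsilon D\Rightarrow2U\Gamma, \tag{3.1}
$$

$$
\lim\varepsilon\mathbb E[W]=\lim\varepsilon\mathbb E[N]=\lim\varepsilon\mathbb E[D]=\frac m2+\frac1{2v}. \tag{3.2}
$$

*Furthermore,*

$$
\min_{\varsigma=\pm1}\int_0^1\big|\varepsilon a(0,X-\varsigma y)-2\varepsilon Wy\big|\,dy\to0\quad\text{in probability}. \tag{3.3}
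$$

The polling server has mean waiting time $(\lambda m+1/v)/(2\varepsilon)$ (Fuhrmann and Cooper, 1985). By (3.2), the ratio of the two mean waiting times tends to one. So knowing where the customers are brings the greedy server no first-order gain, and its freedom to reverse causes no first-order loss.

The limit can be read as follows. Suppose the server circles in direction $\varsigma$ with lap time $c$. The age at distance $y$ behind it is then $cy$, and the workload is about $c/2$. This is (3.3). The server travels for a fraction $1/(vc)\approx1/(2vW)$ of the time. A workload process with this extra drift has the gamma law in (3.1).

The proof depends on the following bound for the ages seen by a travelling server.

**Proposition 3.2 (Uniform moment bound).** *There is a constant $C_1$, depending only on $v$ and the law of $S$, such that for all $\lambda\in[1/2,1)$ and $x\ge0$,*

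$$
\mathbb E[A;\,A\ge x,\,V=1]\le C_1\,\mathbb P\{A\ge x/2\}. \tag{3.4}
$$

Theorem 3.1 is proved in Section 4, and Propositions 3.1 and 3.2 in Section 5. Section 5 and Appendix A do not use Section 4.

## 4 Proof of Theorem 3.1

For $\theta\ge0$, define the transform and the boundary transform

$$
\phi(\theta)=\mathbb E[e^{-\theta\varepsilon W}],\qquad \phi_0(\theta)=\mathbb E[e^{-\theta\varepsilon W}\mid Y=1].
$$

Both depend on $\varepsilon$. Section 4.1 gives one equation between them. The second equation is the following proposition, proved in Section 4.2. Section 4.3 solves the two equations.

**Proposition 4.1.** *For each $\theta>0$, $\ \phi_0'(\theta)+\phi(\theta)/(2v)\to0$ as $\varepsilon\downarrow0$.*

### 4.1 Basic adjoint relationship

The workload falls at unit rate when $Y=0$ and jumps at arrivals. Stationarity of $e^{-sW(t)}$ gives, for $s>0$,

$$
s\,\mathbb E[e^{-sW};Y=0]=\lambda\big(1-\mathbb E[e^{-sS}]\big)\mathbb E[e^{-sW}].
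$$

Dividing by $s$ and letting $s\downarrow0$ gives $\mathbb P\{Y=1\}=\varepsilon$. Taking $s=\varepsilon\theta$ gives the transform-BAR

$$
\phi_0(\theta)=\kappa(\theta)\phi(\theta),\qquad
\kappa(\theta)=\frac1\varepsilon\Big(1-\lambda\frac{1-\mathbb E[e^{-\varepsilon\theta S}]}{\varepsilon\theta}\Big)\to1+\frac{m\theta}2. \tag{4.1}
$$

The function $1/\kappa$ is the transform of the scaled stationary $M/G/1$ workload. Thus (4.1) is the work decomposition of Boxma and Groenendijk (1987): $W$ is distributed as the $M/G/1$ workload plus an independent copy of $W$ given $Y=1$. In particular,

$$
\varepsilon\mathbb E[W]=\lambda m/2+\mathbb E[\varepsilon W\mid Y=1]. \tag{4.2}
$$

**Lemma 4.1.** *As $\varepsilon\downarrow0$:*

(a) *$\varepsilon\mathbb E[W]$ and $\varepsilon\mathbb E[\Lambda]$ are bounded, and $\varepsilon W$ is tight in $(0,\infty)$.*

(b) *$\varepsilon\mathbb E|W-\Lambda|\to0$ and $\varepsilon\mathbb E|N-\Lambda|\to0$.*

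(c) *$\varepsilon A$ is tight.*

(d) *$\lim_{x\to\infty}\limsup_{\varepsilon\downarrow0}\mathbb E[\varepsilon W;\,\varepsilon W>x\mid Y=1]=0$.*

(e) *For each $T$, $\ \sup_{0\le t\le T/\varepsilon}\varepsilon|W(t)-W(0)|\to0$ in probability.*

*Proof.* By Lemma 2.1(a), the work of the unselected customers is conditionally compound Poisson, with mean $\lambda\Lambda$ and variance $\lambda m\Lambda$. Hence, on $\{V=1\}$,

$$
\mathbb E[W\mid\mathcal F_0]=1+\lambda\Lambda\le1+A,\qquad
\mathbb E\big[|W-\lambda\Lambda|\,\big|\,\mathcal F_0\big]\le1+\sqrt{mA}. \tag{4.3}
$$

(a) An idle server has $W=0$. So (3.4) with $x=0$ gives

$$
\mathbb E[\varepsilon W\mid Y=1]=\mathbb E[W;V=1]\le\varepsilon+C_1 .
$$

Now use (4.2) and $\lambda\mathbb E[\Lambda]\le\mathbb E[W]$. Tightness away from $0$ holds because $\varepsilon W$ stochastically dominates the scaled $M/G/1$ workload, which has an exponential limit by (4.1).

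(b) The remaining work of the selected customer has mean at most $1+m$. Therefore $\mathbb E|W-\lambda\Lambda|\le1+m+\sqrt{m\mathbb E[\Lambda]}$, and (a) applies. The same argument works for $N$.

(c) Fix $x,T>0$, and suppose that $\varepsilon A(0)>x+T$ and $Y(0)=0$. Ages grow at most at unit rate. So $\varepsilon A>x$ throughout $[-T/\varepsilon,0]$, and this interval contains no void search. There are two cases.

If $L(-T/\varepsilon,0)<1/8$, all points inspected during the interval lie in an arc of length $3/8$. Then $\varepsilon\Lambda(0)\ge T/2$.

Otherwise the server covers a distance of at least $1/8$ while $\varepsilon A>x$. By (3.4), the expected distance so covered is at most $vTC_1/x$. Hence

$$
\mathbb P\{\varepsilon A>x+T\}\le\varepsilon+2\varepsilon\mathbb E[\Lambda]/T+8vTC_1/x .
$$

Choose $T$ large and then $x$ large.

(d) By (4.3), (3.4) and the Cauchy–Schwarz inequality,

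$$
\mathbb E\big[|W-\lambda\Lambda|;V=1\big]\le\varepsilon+\sqrt{m\varepsilon C_1}\to0 .
$$

Also $\mathbb E[\Lambda;\varepsilon\Lambda\ge x,V=1]\le C_1\mathbb P\{\varepsilon A\ge x/2\}$. Apply (c).

(e) The difference $W(t)-W(0)$ equals the centered work arriving in $(0,t]$, minus $\varepsilon t$, plus $\int_0^tY(s)\,ds$. At $t=T/\varepsilon$ the integral has mean $T$. Doob's inequality controls the first term. ∎

### 4.2 Proof of Proposition 4.1

We use two lemmas. The first is a state space collapse (SSC) result, proved in Appendix B. The second is proved in Section 5.

**Lemma 4.2 (SSC).** *The limit (3.3) holds. For each $\tau>0$, $\ 2\varepsilon W(0)L(0,\tau/\varepsilon)\to\tau$ in probability.*

Call a decision epoch $\sigma$ *clearing* if every point $y$ with $a(\sigma,y)\ge A(\sigma)/2$ is inspected, at or after $\sigma$, before the server has travelled a further distance $4$.

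**Lemma 4.3.** *For each $\lambda_0>0$ there is $p>0$ such that, for all $\lambda\in[\lambda_0,1)$, every decision epoch is clearing with conditional probability at least $p$ given the history.*

*Proof of Proposition 4.1.* Let $f(w)=we^{-\theta w}$, so that $-\phi_0'(\theta)=\varepsilon^{-1}\mathbb E[f(\varepsilon W);V=1]$. For $\tau>0$ put

$$
\Theta=\int_0^{\tau/\varepsilon}f(\varepsilon W(t))\,vV(t)\,dt .
$$

Stationarity gives $\mathbb E[\Theta]=-v\tau\phi_0'(\theta)$ and $\mathbb E[L(0,\tau/\varepsilon)]\le v\tau$. Since $f$ is Lipschitz, Lemmas 4.1(e) and 4.2 give

$$
\Theta-\tfrac\tau2e^{-\theta\varepsilon W(0)}\to0\quad\text{in probability}. \tag{4.4}
$$

As $\Theta\ge0$, Fatou's lemma yields $\liminf\big(-\phi_0'(\theta)-\phi(\theta)/(2v)\big)\ge0$.

For the opposite inequality, fix $0<\delta<x$ and take $\tau=\delta/4$. Split $\varepsilon^{-1}\mathbb E[f(\varepsilon W);V=1]$ according to the value of $\varepsilon A$. By (4.3) and (3.4), the event $\{\varepsilon A<\delta\}$ contributes at most $\varepsilon+\delta$, and $\{\varepsilon A>x\}$ contributes at most $\varepsilon+C_1\mathbb P\{\varepsilon A\ge x/2\}$. The remaining contribution is $\mathbb E[\Theta_1]/(v\tau)$, where $\Theta_1\le\Theta$ is the integral restricted to times with $\varepsilon A(t)\in[\delta,x]$.

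We claim that $\mathbb E[\Theta_1^2]$ is bounded in $\varepsilon$. Since $f$ is bounded, it suffices to bound the second moment of the distance $L_1$ travelled at those times.

Let $\sigma$ be the first decision epoch in $[0,\tau/\varepsilon]$ with $\varepsilon A(\sigma)\le x+\tau$. At most one trip contributes to $L_1$ before $\sigma$, or at all if there is no such epoch. Divide the time after $\sigma$ into blocks. Each block ends at the first decision epoch by which a distance $4$ has been covered within it, so it contains a distance of at most $5$.

The function $\omega(t)=(A(t)-t)^+$ is nonincreasing. If a block starts at a clearing epoch $s\ge0$, then at its end every point has been inspected at or after time $s-A(s)/2\ge-\omega(s)/2$. Such a block therefore reduces $\omega$ by at least half.

Choose $n$ with $(x+\tau)2^{-n}\le\delta/2$. After $n$ such blocks, $\varepsilon A(t)\le\delta/2+\tau<\delta$ for the rest of $[0,\tau/\varepsilon]$. By Lemma 4.3, the number of blocks needed is dominated by a sum of $n$ independent geometric variables with parameter $p$. This proves the claim.

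The claim, (4.4) and $\Theta_1\le\Theta$ give $\limsup(\mathbb E[\Theta_1]-\tau\phi(\theta)/2)\le0$. Hence

$$
\limsup_{\varepsilon\downarrow0}\Big(-\phi_0'(\theta)-\frac{\phi(\theta)}{2v}\Big)\le\delta+C_1\limsup_{\varepsilon\downarrow0}\mathbb P\{\varepsilon A\ge x/2\}.
$$

Let $\delta\downarrow0$ and $x\to\infty$, using Lemma 4.1(c). ∎

### 4.3 Completion of the proof

By Lemma 4.1(a), every sequence $\varepsilon\downarrow0$ has a subsequence along which $\phi\to\phi^*$, the transform of a probability law. By (4.1), $\phi_0\to(1+m\theta/2)\phi^*$. These functions are convex and the limit is differentiable, so the derivatives converge too. Proposition 4.1 gives

$$
\frac d{d\theta}\Big[\Big(1+\frac{m\theta}2\Big)\phi^*(\theta)\Big]=-\frac{\phi^*(\theta)}{2v},\qquad\phi^*(0+)=1 .
$$

The only solution is $\phi^*(\theta)=(1+m\theta/2)^{-1-1/(vm)}$. Thus $\varepsilon W\Rightarrow\Gamma$.

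Given $Y=1$, the limit of $\varepsilon W$ has transform $(1+m\theta/2)^{-1/(vm)}$ and mean $1/(2v)$. Lemma 4.1(d) and (4.2) then give $\varepsilon\mathbb E[W]\to m/2+1/(2v)=\mathbb E[\Gamma]$. Lemma 4.1(b) transfers both conclusions to $N$ and $\Lambda$. In particular, $\varepsilon\Lambda$ is uniformly integrable along every sequence $\varepsilon\downarrow0$.

It remains to treat $D$. For $s\ge0$, count the customers who have not begun service and have waited longer than $s/\varepsilon$. By Little's law their mean number is $\lambda\mathbb E[(D-s/\varepsilon)^+]$. By Lemma 2.1(a), this mean is within $1$ of $\lambda\mathbb E\int_0^1(a(0,y)-s/\varepsilon)^+dy$. Using (3.3) and uniform integrability,

$$
\mathbb E[(\varepsilon D-s)^+]\to\mathbb E\int_0^1(2\Gamma y-s)^+dy=\mathbb E[(2U\Gamma-s)^+].
$$

Taking $s=0$ gives convergence of the mean. Differentiating these convex functions of $s$ gives $\varepsilon D\Rightarrow2U\Gamma$. ∎

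## 5 Runs and the uniform moment bound

In this section the system starts empty at time $0$. Lemmas 4.3 and 5.1 are conditional on the history, so they also apply to the stationary version.

### 5.1 Runs

A *run* is an attempt to sweep in one direction. Fix $K\ge2$, a decision epoch $t_0$ and a direction, which by reflection we take to be to the right. Lift positions to $\mathbb R$. Put

$$
B(t)=A(t_0)+t-t_0,
$$

which bounds all ages during $[t_0,t]$.

The run consists of *moves* $k=0,1,\ldots$. Move $k$ starts at a decision epoch $t_k$, with the server at $x_k$. Let

$$
O_k=\{y\in(x_k,x_k+1):a(t_k,y)\ge B(t_k)/K\}.
$$

This is an interval by Lemma 2.1(b). If it is empty, the run *expires*. Otherwise let $z_k=\sup O_k$. Let $g_k$ be the smaller of $z_k-x_k$ and the distance to the first customer to the right at time $t_k$.

A search of radius $r$ from $x$ *reaches* $y\ge x$ if $y\le x+r$. A void search reaches every point. Move $k$ is *clean* in either of two cases.

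- The search at $t_k$ reaches $x_k+g_k$.
- It does not, so that it selects a customer on the left (a *detour*), but $g_k\le1/6$ and the next search reaches $x_k+g_k$.

If the move is not clean, the run *breaks*. If it is clean and $g_k=z_k-x_k$, the run *expires*. Otherwise the move is *completed*: the server has selected the customer at $x_{k+1}=x_k+g_k$, and $t_{k+1}$ is the end of that service. Whether move $k$ is completed is determined by the history, since the history includes the arrival times of selected customers.

A completed move covers a distance of at most $\min\{3g_k,1\}$. Its last search inspects an arc that ends at $x_{k+1}$, contains $[x_k,x_{k+1}]$, and lies in $[x_k-3g_k,x_{k+1}]$. After a detour, this arc contains the one inspected by the first search.

By Lemma 2.1(a), there is a standard exponential variable $E_k$, independent of the past, such that

$$
\lambda\int_{x_k}^{x_k+g_k}a(t_k,y)\,dy\le E_k,\quad\text{with equality if }g_k<z_k-x_k. \tag{5.1}
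$$

Let $S_k$ be the service time at $x_{k+1}$, and $S_k'$ the service time in the detour. We use independent copies whenever these variables are undefined, including after the run ends. The triples $(E_k,S_k,S_k')$ are then i.i.d. with independent components. Put $j_k=\lceil k^{1/5}\rceil$.

**Lemma 5.1.** *Fix $K\ge2$, $\eta\in(0,1)$ and $\lambda_0>0$. There are an integer $J$ and constants $p_0>0$ and $C$ such that the following holds for all $\lambda\in[\lambda_0,1)$ and every decision epoch $t_0$.*

*One can choose an $\mathcal F_{t_0}$-measurable direction and an event $\mathcal P$, determined by the history at the $J$th decision epoch after $t_0$, with $\mathbb P\{\mathcal P\mid\mathcal F_{t_0}\}\ge p_0$. On $\mathcal P$, given that history, the run has the following properties with probability at least $1-\eta$.*

(i) *It never breaks.*

(ii) *Each of its moves $k\ge J$ satisfies $g_k\le Ck^{-9/10}$ and $x_k-3g_k\ge x_{k-j_k}$.*

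(iii) *$\sum_{k\ge J}k^{-1/2}\mathbf 1\{\text{move }k\text{ has a detour}\}\le1$.*

We call such a run *smooth*. The lemma is proved in Appendix A.

*Proof of Lemma 4.3.* Take $K=2$ and $\eta=1/2$. It suffices to show that $t_0$ is clearing when the run does not break.

Call $y$ a target if $a(t_0,y)\ge A(t_0)/2$. A target not yet inspected at $t_k$ has age at least $B(t_k)/2$, so it belongs to $O_k$. Hence all targets have been inspected when the run expires. They have also been inspected once $x_k\ge x_0+1$.

One of these two events must occur. Indeed, if the run goes on forever, then $x_{k+1}-x_k\ge E_k/(\lambda B(t_k))$ by (5.1). Almost surely $B(t_k)=O(k)$ and $\sum_kE_k/k=\infty$, so $x_k\to\infty$.

The last target is therefore inspected during a move with $x_k<x_0+1$. The distance travelled by then is at most $3(x_k-x_0)+1/6<4$. ∎

### 5.2 Proofs of Propositions 3.1 and 3.2

Write $A_i=A(\sigma_i)$. We first show that, for $x\ge0$ and $t>0$,

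$$
\mathbb E\sum_{i\ge1:\,\sigma_i\le t}r_{i-1}A_i\mathbf 1\{A_i\ge x\}\le\frac{10}p\,\mathbb E\int_0^t\mathbf 1\{A(s+x/2)\ge x/2\}\,ds. \tag{5.2}
$$

Say that epoch $i$ *claims* the time $s$ if $\sigma_i\le t$, $A_i\ge x$, $\sigma_i$ is clearing, and

$$
\sigma_i-A_i<s<\sigma_i-A_i/2 .
$$

Then $s\in(0,t)$, and some point is not inspected during $[s,\sigma_i)$. In particular $A(s+x/2)\ge x/2$.

For a claimed $s$, let $\sigma_j$ be the first decision epoch whose search leaves every point inspected at some time after $s$. Every epoch $i$ that claims $s$ satisfies $i\le j$ and $r_i+\cdots+r_{j-1}<4$. So the weights $r_{i-1}$ of these epochs add up to at most $5$. Integrating over $s$ gives

$$
\sum_{i\ge1:\,\sigma_i\le t}r_{i-1}\frac{A_i}2\mathbf 1\{A_i\ge x,\ \sigma_i\text{ is clearing}\}\le5\int_0^t\mathbf 1\{A(s+x/2)\ge x/2\}\,ds .
$$

Since $r_{i-1}$ and $A_i$ are $\mathcal F_{\sigma_i}$-measurable, Lemma 4.3 gives (5.2).

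*Proof of Proposition 3.1.* Up to a rotation, the system restarts at each void search. Let $R(t)$ count the void searches in $[0,t]$. The expected time in $[0,t]$ spent not working is at least $\varepsilon t$, and the expected idle time is at most $\mathbb E[R(t)]/\lambda$.

The distance travelled is at most $1/2+\sum_{i\ge1:\sigma_i\le t}r_{i-1}$. Fix $h>0$. By (5.2) with $x=0$, the terms with $A_i>h$ have expected sum at most $10t/(ph)$. A search with $A_i\le h$ is void with conditional probability at least $e^{-h}$. So the other terms have expected sum at most $e^h\mathbb E[R(t)]/2$. Thus

$$
\varepsilon t\le\Big(\frac1\lambda+\frac{e^h}{2v}\Big)\mathbb E[R(t)]+\frac{10t}{pvh}+\frac1{2v}.
$$

For large $h$ this gives $\liminf_{t\to\infty}\mathbb E[R(t)]/t>0$. The elementary renewal theorem completes the proof. ∎

*Proof of Proposition 3.2.* Take $\lambda_0=1/2$. During the trip of length $r_{i-1}$ we have $A(t)\le A_i$. Divide (5.2) by $t$ and let $t\to\infty$. The ergodic theorem for regenerative processes and Fatou's lemma give (3.4) with $C_1=10/(pv)$. ∎

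## Appendix A Supporting estimates to prove Lemma 5.1

The *mass* of an arc is the integral of $\lambda a$ over it. By Lemma 2.1(a), it is the conditional mean number of customers there.

**Step 1: the ages ahead of the server.** Let $H_0=0$ and

$$
H_k=\max_{i<k}\sup_{(x_i,x_{i+1})}a(t_i,\cdot),\qquad \ell_k=\frac{\max\{H_k,\,t_k-t_0\}}K .
$$

We claim that, as long as the run continues,

$$
a(t_k,y)\ge\ell_k\quad\text{for }y\in(x_k,z_k). \tag{A.1}
$$

This is trivial for $k=0$. Assume it for $k$, and let $y\in(x_{k+1},z_{k+1})$. If $y\in O_{k+1}$, its age is at least $B(t_{k+1})/K\ge\ell_{k+1}$.

Otherwise there is a strictly older point $y'\in O_{k+1}$ with $y'>y$. The points inspected in move $k$ share the smallest age, and they form a terminal segment of $(x_{k+1},x_{k+1}+1)$. So $y'$ is not among them, and neither is $y$. It follows that $y<y'<x_k+1$ and $a(t_k,y)<a(t_k,y')$. Lemma 2.1(b) and the induction hypothesis give

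$$
a(t_k,y)\ge\sup_{(x_k,x_{k+1})}a(t_k,\cdot)\ge\ell_k .
$$

Adding $t_{k+1}-t_k$ gives $a(t_{k+1},y)\ge\ell_{k+1}$, which proves (A.1).

By (5.1) and (A.1), for $0\le i<k$,

$$
g_k\le\frac{E_k}{\lambda\ell_k},\qquad x_{i+1}-x_i\ge\frac{E_i}{\lambda K\ell_k},\qquad a(t_k,\cdot)\le t_k-t_i\ \text{ on }[x_i,x_k]. \tag{A.2}
$$

**Step 2: the first $J$ moves.** Choose $0<s_0\le s_1$ with $\mathbb P\{s_0\le S\le s_1\}>0$, and put $e_0=1/(4K)$. Call move $k$ *plain* if it is clean, has no detour, and either ends in expiry or satisfies

$$
E_k\ge e_0,\qquad S_k\in[s_0,s_1].
$$

For $k=0$ we require $E_0\ge1/2$ instead of $E_0\ge e_0$. Let $\mathcal P$ be the event that all moves $k<J$ made by the run are plain. It is determined by the next $J$ searches and services. We show that, after plain moves, the next move is plain with conditional probability bounded below.

For move $0$, let $d$ be the smallest of $1/2$ and the two values of $z_0-x_0$ that belong to the two directions. Suppose the arc of radius $d$ has mass at most $2$. With probability at least $e^{-2}$ it contains no customer. The move is then clean and the run expires, provided we take the direction attaining $d$, or either direction if $d=1/2$.

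Otherwise the arc of some smaller radius has mass exactly $2$. Choose the direction of a half of this arc that has mass at least $1$. With probability at least $e^{-2}/2$, the nearest customer lies in that half with $E_0\ge1/2$. In this case $x_1-x_0\le1/2$.

For $k\ge1$, suppose that $E_k\in[e_0,2e_0]$. By (A.2),

$$
g_k\le\frac1{2\lambda K\ell_k}\le x_1-x_0\le\frac12 .
$$

So the arc $(x_k-g_k,x_k)$ lies in $[x_0,x_k]$ and is disjoint, on the circle, from $(x_k,x_k+g_k)$. Its mass is at most $\lambda g_k(t_k-t_0)\le\lambda g_kK\ell_k\le1/2$. With conditional probability at least $e^{-1/2}$ it is empty, and then the move is clean with no detour.

The service time is independent of these events. Hence $\mathbb P\{\mathcal P\mid\mathcal F_{t_0}\}\ge p_1^J=:p_0$ for some constant $p_1>0$.

**Step 3: the later moves.** Condition on a history in $\mathcal P$ for which the run has not expired, and set $S_i'=0$ for $i<J$. The constants in this step do not depend on $J$. Put

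$$
q=\max\{1/2,\ e^{-e_0},\ e^{-s_0},\ \mathbb E[e^{-S}]\}<1,\qquad c_1=-\tfrac12\log q .
$$

For every $i$, the conditional means of $e^{-E_i}$ and $e^{-S_i}$ are at most $q$. Call $k\ge J$ *regular* if

$$
\sum_{i=k-j_k}^{k-1}E_i\ge3Kk^{1/10},\qquad\sum_{i<k}S_i\ge c_1k,\qquad E_k\le k^{1/10}. \tag{A.3}
$$

By Markov's inequality, $k$ fails to be regular with probability at most

$$
e^{3Kk^{1/10}}q^{j_k}+q^{k/2}+e^{-k^{1/10}},
$$

which is summable in $k$.

Suppose the run makes move $k$ and the first two conditions in (A.3) hold. These events are known at $t_k$. Then $\ell_k\ge c_1k/K$, so

$$
\gamma_k:=\frac{k^{1/10}}{\lambda\ell_k}\le Ck^{-9/10}\le\frac16
$$

when $J$ is large. By (A.2), $x_k-x_{k-j_k}\ge3\gamma_k$. If also $E_k\le k^{1/10}$, then $g_k\le\gamma_k$. So regularity implies (ii).

By (A.2) again, the arc $I_k=[x_k-3\gamma_k,x_k)$ has mass at most

$$
\nu_k=3\gamma_kT_k,\qquad T_k=\sum_{i=k-j_k}^{k-1}\Big(S_i+S_i'+\frac1v\Big).
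$$

Assumption 3.1 gives $\mathbb E[T_k^2]\le Cj_k^2$.

When $g_k\le\gamma_k$, a detour requires a customer in $I_k$. This has conditional probability at most $\nu_k$. Suppose the detour goes to distance $r<g_k$. The next search reaches $x_k+g_k$ unless it finds a customer in $(x_k-2r-g_k,\,x_k+g_k)$. That requires either a second customer in $I_k$ at time $t_k$, or an arrival in $[x_k-3\gamma_k,x_k+\gamma_k]$ during the detour. The detour lasts at most $S_k'+1/v$.

Hence the probability that move $k$ is made, is regular, and is not clean is at most

$$
C\,\mathbb E\big[k^{-9/5}(T_k^2+T_k)\big]\le Ck^{-7/5}.
$$

Similarly, the probability that it is made, is regular, and has a detour is at most $Ck^{-7/10}$. The series $\sum k^{-7/5}$ and $\sum k^{-1/2}k^{-7/10}$ both converge. A union bound for (i) and (ii), and Markov's inequality for (iii), complete the proof for large $J$. ∎

## Appendix B State space collapse

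We prove Lemma 4.2. By stationarity, it suffices to prove it with time $0$ replaced by $T/\varepsilon$, for a constant $T$ of our choice. We show that a smooth run starts near time $0$ and makes many laps, and that its lap times equalize.

**Step 1: a long smooth run.** Fix $\eta\in(0,1)$ and $\tau>0$. By Lemma 4.1, choose $\delta$ and $K_1$ so that, for small $\varepsilon$,

$$
\mathbb P\{\varepsilon W(0)\ge\delta,\ \varepsilon A(0)\le K_1\}\ge1-\eta .
$$

Put $K_2=K_1e^2+1$, and choose an integer $M\ge2$ with $2^{1-M}K_2\le\eta$. Then set

$$
T=(K_1+1)e^{M+1},\qquad T'=T+\tau+1,\qquad K=\max\{2,\,4(K_1+T')/\delta\}.
$$

Apply Lemma 5.1 at every $J$th decision epoch after time $0$, until $\mathcal P$ first occurs. Choose $n_0$ with $(1-p_0)^{n_0}\le\eta$. With probability at least $1-2\eta$, one of the first $n_0$ attempts gives a smooth run. Its starting time $t_0$ is tight as $\varepsilon\downarrow0$.

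We work on the intersection of these events. Below, $o(1)$ denotes errors that tend to zero in probability on this intersection, uniformly in the indices concerned.

With probability tending to one, the run does not expire at any move with $t_k\le T'/\varepsilon$. If it did, there would be no customer in $O_k$ at time $t_k$. Every customer present would then have waited less than

$$
B(t_k)/K\le(K_1+T')/(K\varepsilon)\le\delta/(4\varepsilon).
$$

By the law of large numbers, uniformly over the intervals concerned, this forces $\varepsilon W(t_k)\le\delta/4+o(1)$. That contradicts Lemma 4.1(e).

**Step 2: the equation for the lap time.** Let $k_*$ be the last move that starts by time $T'/\varepsilon$. The distance $L(0,T'/\varepsilon)$ is tight, because its mean is at most $vT'$.

By (iii), the first $k$ moves contain at most $J+\sqrt k$ detours. By the Cauchy–Schwarz inequality, their service times add up to $O_P(k^{3/4})$. There are only $n_0$ candidate runs, so the uniform law of large numbers applies to the selected one. For $k\le k_*+1$,

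$$
\varepsilon t_k=\varepsilon k+o(1),\qquad\varepsilon\sum_{i<k}E_i=\varepsilon k+o(1). \tag{B.1}
$$

Take $x_0=0$ and put $y_*=x_{k_*}$, which is tight. For $y\in[x_k,x_{k+1})$, define $n(y)=\varepsilon k$.

A point $y\in[x_i,x_{i+1})$ is inspected in move $i$. By (ii), until the run reaches $y+1$, it is inspected again only by moves $k$ with $k<J$ or $k-j_k\le i$. Its last inspection in that lap therefore occurs at time

$$
\big(n(y)+o(1)\big)/\varepsilon. \tag{B.2}
$$

For $y\ge1$ put $c(y)=n(y)-n(y-1)$. By (B.2), if move $k$ crosses $y\ge1$, then $\varepsilon a(t_k,y)=c(y)+o(1)$. For every $y\ge0$ crossed by move $k$, we also have $\varepsilon a(t_k,y)\le K_1+n(y)+o(1)$. Summing (5.1) and using (B.1),

$$
n(y)\le\int_0^y\big(K_1+n(s)\big)\,ds+o(1),\qquad 0\le y\le y_*, \tag{B.3}
$$

$$
n(y_2)-n(y_1)=\int_{y_1}^{y_2}c(s)\,ds+o(1),\qquad1\le y_1\le y_2\le y_*. \tag{B.4}
$$

Gronwall's inequality and (B.3) give $n(y)\le K_1e^y+o(1)$. Hence, with probability tending to one, $0\le c\le K_2$ on $[1,2]$, and the run has passed $M+1$ by time $T/\varepsilon$.

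**Step 3: the lap times equalize.** Let $\bar c$ agree with $c$ on $[1,2]$ and solve

$$
\bar c(y)=\int_{y-1}^y\bar c(s)\,ds,\qquad y>2 .
$$

By (B.4) and Gronwall's inequality, $c=\bar c+o(1)$ on $[1,y_*]$. Solving over one lap gives, for integers $i\ge2$ and $s\in(0,1]$,

$$
\bar c(i+s)=\int_0^1\pi_s(u)\,\bar c(i-u)\,du,\qquad\pi_s(u)=e^s-e^{s+u-1}\mathbf 1\{u>1-s\}.
$$

Each $\pi_s$ is a probability density with $\pi_s(u)\ge1-u$, and $\int_0^1(1-u)\,du=1/2$. So the values of $\bar c$ on each lap lie between its extreme values on the preceding lap, and its oscillation is at most half as large. There is therefore a random $c_*\in[0,K_2]$ such that $|c-c_*|\le\eta+o(1)$ on $(M,y_*]$. By (B.4),

$$
\big|n(y_2)-n(y_1)-c_*(y_2-y_1)\big|\le\eta(y_2-y_1)+o(1),\qquad M\le y_1\le y_2\le y_*. \tag{B.5}
$$

**Step 4: conclusion.** Let move $k$ be in progress at time $T/\varepsilon$. By (ii), $g_k=o(1)$, and the server is within $o(1)$ of $x_k$. Apply (B.2) and (B.5) to the points $x_k-y$ with $0<y<1-g_k$. This gives

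$$
\int_0^1\big|\varepsilon a\big(T/\varepsilon,\,X(T/\varepsilon)-y\big)-c_*y\big|\,dy\le\eta/2+o(1). \tag{B.6}
$$

In particular $|2\varepsilon\Lambda(T/\varepsilon)-c_*|\le\eta+o(1)$. By Lemma 4.1(b) and stationarity,

$$
|2\varepsilon W(T/\varepsilon)-c_*|\le\eta+o(1). \tag{B.7}
$$

Next let $\bar L=L(T/\varepsilon,(T+\tau)/\varepsilon)$. By (ii) and (iii), the extra distance due to detours in this interval is at most

$$
2\sum_{k\ge T/(2\varepsilon)}g_k\mathbf 1\{\text{move }k\text{ has a detour}\}\le2C(2\varepsilon/T)^{2/5}.
$$

So $\bar L$ equals the advance of the run up to $o(1)$. From (B.1), (B.5) and (B.7),

$$
\big|2\varepsilon W(T/\varepsilon)\bar L-\tau\big|\le2\eta\bar L+o(1). \tag{B.8}
$$

The estimates (B.6)–(B.8) hold with probability at least $1-3\eta-o(1)$. Also $\mathbb E[\bar L]\le v\tau$, whatever the value of $T$. Since $\eta$ is arbitrary, stationarity gives both statements of Lemma 4.2. ∎
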